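\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{The Conway polynomials of amphicheiral knots}
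\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conant recently proved that the Conway polynomial of an amphicheiral knot splits as $f(z)f(-z)$ modulo $4$. We show that the Conway polynomial of an arbitrary knot splits in this way if and only if the two-loop term of its colored Jones polynomial is even. We also prove the stronger conjecture on Vassiliev invariants from which the mod $4$ statement arose in 2006. We then determine which integer polynomials belong to positive amphicheiral knots. They are parametrized exactly by an explicit family of matrices, and up to a square factor they are characterized by a congruence and a condition on sums of two squares. An ideal class obstruction shows that the square factor cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
A knot is \emph{amphicheiral} if some orientation-reversing diffeomorphism of $S^3$ carries it to itself. It is \emph{positive} amphicheiral if this can be done preserving the direction of the knot, and \emph{negative} amphicheiral if it can be done reversing it. We regard the Conway polynomial $\nabla_K$ as a polynomial in
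\[
w=z^2=t-2+t^{-1},
\]
so that $\nabla_K(w)$ is the symmetrized Alexander polynomial $\Delta_K(t)$. The Conway polynomials of knots are exactly the elements of $\Sigma:=1+w\Z[w]$. Which of them come from amphicheiral knots?

For negative amphicheiral knots the answer is the polynomials $f(z)f(-z)$ with $f\in\Z[z]$ and $f(0)=1$. Necessity is due to Hartley and Kawauchi \cite{HK,H}; for realization see \cite{BC}. Kawauchi expected the same splitting in the positive case, but Ermotti, Hongler and Weber \cite{EHW} found a counterexample. Conant \cite{C2} has now proved that
\begin{equation}\label{eq:split}
\nabla_K\equiv f(z)f(-z)\pmod 4\quad\text{for some }f\in\Z[z]
\end{equation}
for every amphicheiral knot. For odd $\ell>0$ put $[\ell]=(t^{\ell/2}-t^{-\ell/2})/(t^{1/2}-t^{-1/2})\in\Z[w]$ and $\eps_\ell=(-1)^{(\ell-1)/2}$. In the positive case he deduces \eqref{eq:split} from an identity
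\begin{equation}\label{eq:conant}
\Big(\prod_i\eps_{\ell_i}[m_i\ell_i]\Big)\nabla_K=\Big(\prod_i[m_i]\Big)(M^2-4E^2),
\end{equation}
with $\ell_i,m_i$ odd and $M,E\in\Z[w]$ \cite[Theorem 1.4]{C2}.

This leaves open both the converse and the conjecture that first suggested \eqref{eq:split}. To state the latter, define integers $pc_{2i}(K)$ by
\[
\nabla_K=\prod_{i\ge1}\big(1+(-w)^i\big)^{pc_{2i}(K)}.
\]
These are additive Vassiliev invariants of degree $2i$ \cite{CMS}, and \eqref{eq:split} says that every $pc_{4n}(K)$ is even \cite{C1,CM}. An invariant is \emph{odd} if it changes sign under mirror image.

\begin{conjecture}[{\cite[Conjectures 3.2 and 3.3]{C1}}]\label{conj}
For each $n\ge1$ there is an odd integer-valued Vassiliev invariant $v_{4n-1}$, of degree at most $4n-1$, with $v_{4n-1}\equiv pc_{4n}\pmod2$.
\end{conjecture}

The case $n=1$ is due to Stanford (see \cite{C1}). The general case is raised again in \cite[Question 9.4]{C2}.

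\subsection{Main results}
We first remove the hypothesis of amphicheirality from Conant's theorem. Let $P_K\in\Z[w]$ be Rozansky's two-loop polynomial for $\mathfrak{sl}_2$, whose definition is recalled in \S\ref{sec:jones}. It is an odd invariant, so it vanishes on amphicheiral knots.

\begin{theorem}\label{thm:A}
Every knot satisfies
\[
\nabla_K(w)\nabla_K(-w)-\nabla_K(w^2)\equiv 2P_K(w)\pmod4 .
\]
Consequently \eqref{eq:split} holds if and only if all coefficients of $P_K$ are even.
\end{theorem}

This proves \eqref{eq:split} without geometrization or the JSJ decomposition. To reach the degree $4n-1$ of the conjecture we use the whole two-loop part of the Kontsevich integral.

\begin{theorem}\label{thm:B}
Conjecture~\ref{conj} is true for all $n$. The invariants $v_{4n-1}$ may be taken additive and independent of the orientation of the knot.
\end{theorem}

We then turn to the integers, and replace \eqref{eq:conant} by necessary and sufficient conditions.

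\begin{theorem}[Classification up to squares]\label{thm:C}
Let $C\in\Sigma$. There are $\psi\in\Sigma$ and a positive amphicheiral knot with Conway polynomial $C\psi^2$ if and only if both of the following hold.
\begin{enumerate}
\item[(a)] For some odd $\ell_1,\dots,\ell_r>0$, the polynomial $C\prod_i\eps_{\ell_i}[\ell_i]$ is a square in $(\Z/4)[w]$.
\item[(b)] For each irreducible $p\in\Z[w]$ occurring in $C$ to an odd power, $w(w+4)$ is a sum of two squares in the field $\Q[w]/(p)$.
\end{enumerate}
\end{theorem}

The new part is sufficiency. Condition (a) follows from \eqref{eq:conant}, and (b) is a norm condition of the kind familiar from algebraic concordance \cite{L2,CoM}.

For an exact answer, Definition~\ref{def:rotary} gives an explicit family of integer matrices $V$, the \emph{rotary forms}. Write $\nabla_V(w)=\det(t^{1/2}V-t^{-1/2}V^T)$ and $w_m=t^m-2+t^{-m}\in\Z[w]$.

\begin{theorem}[Exact parametrization]\label{thm:D}
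The Conway polynomials of positive amphicheiral knots are exactly the finite products
\[
\psi(w)^2\prod_i\nabla_{V_i}(w_{m_i})
\]
with $\psi\in\Sigma$, each $V_i$ a rotary form, and each $m_i$ odd.
\end{theorem}

One might hope to take $\psi=1$ in Theorem~\ref{thm:C}, at least when (a) holds in the strongest form $C\equiv1\pmod4$. This is false.

\begin{theorem}\label{thm:E}
The polynomial $1-12z^2+172z^4$ satisfies \textup{(a)} and \textup{(b)}, but it is not the Conway polynomial of any amphicheiral knot.
\end{theorem}

\subsection{Examples}
Every $C\equiv1\pmod 4$ satisfies \eqref{eq:conant}, with $M=(C+1)/2$, $E=(C-1)/4$ and empty products. So \eqref{eq:conant} does not imply (b), which fails for $1+4w$, and it does not detect the example in Theorem~\ref{thm:E}. In the other direction, $1-4w-w^2$ satisfies (b) but violates \eqref{eq:split}. Our constructions also answer \cite[Question 9.3]{C2}: the leading coefficients that occur for amphicheiral knots are exactly the nonzero integers not congruent to $2$ modulo $4$ (Corollary~\ref{cor:lead}).

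\section{A congruence for all knots}\label{sec:jones}

By Habiro \cite{Ha2}, there are unique $a_m\in\Z[q^{\pm1}]$ such that
\[
J_K(t,q)=\sum_{m\ge0}a_m(q)\prod_{i=1}^m\big(w+2-q^i-q^{-i}\big)
\]
specializes at $t=q^N$ to the normalized $N$-colored Jones polynomial for every $N\geq1$. They do not depend on the orientation of $K$, and mirroring replaces $q$ by $q^{-1}$. We use two evaluations:
\begin{equation}\label{eq:evals}
J_K(t,1)=\frac1{\nabla_K(w)},\qquad
J_K(t,-1)=\frac{\Delta_K(-t)}{\Delta_K(t^2)}=\frac{\nabla_K(-w-4)}{\nabla_K(w^2+4w)} .
\end{equation}
The first is the Melvin--Morton--Rozansky theorem and holds in $\Z[[w]]$. The second holds in the completion of $\Z[w]$ at $w(w+4)$. It is a case of a theorem of Willetts \cite{W}, in the form given in \cite[Theorem 2.1]{BH}, the ADO invariant at $q=-1$ being $\Delta_K(-t)$. Set
\[
P_K:=\nabla_K^3\cdot\frac{\partial J_K}{\partial q}(t,1)=\nabla_K^3\sum_{m\ge0}a_m'(1)w^m .
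\]
Rozansky \cite{R} showed that this series is a polynomial. It is visibly odd.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Since $(-1)^i\equiv1+2i\pmod4$, we have $a_m(-1)\equiv a_m(1)+2a_m'(1)\pmod 4$. At $q=-1$ each factor $w+2-q^i-q^{-i}$ is congruent to $w$. Hence \eqref{eq:evals} gives, in $(\Z/4)[[w]]$,
\[
\frac{\nabla_K(-w)}{\nabla_K(w^2)}=\frac1{\nabla_K(w)}+\frac{2P_K(w)}{\nabla_K(w)^3}.
\]
Multiply by $\nabla_K(w)\nabla_K(w^2)$ and use $\nabla_K(w^2)\equiv\nabla_K(w)^2\pmod2$ to obtain the congruence. By \cite[Theorem 2.2]{CM}, \eqref{eq:split} is equivalent to $\nabla_K(w)\nabla_K(-w)\equiv\nabla_K(w^2)\pmod4$, which gives the last assertion.
\end{proof}

For a trefoil, $\nabla_K=1+w$ and $P_K=\pm(2w+w^2)$, and both sides are $2w^2$ modulo $4$.

\section{Odd Vassiliev invariants}\label{sec:vassiliev}

\subsection{Conventions}
We use the following facts of clasper calculus \cite{Ha1,CT}. Knots modulo $C_{m+1}$-equivalence form an abelian group, on which Vassiliev invariants of degree at most $m$ are defined. The subgroup of $C_m$-trivial knots is generated by the knots $O_G$ obtained from the unknot $O$ by surgery on a simple connected graph clasper $G$ of degree $m$. These generators depend only on the underlying Jacobi diagrams and satisfy the AS, IHX and STU relations. The Kontsevich integral of $O_G$ differs from that of $O$ by $\pm G$ plus terms of higher degree. Write $\Omega_m$ for $O_G$ when $G$ is a wheel with $m$ legs attached in cyclic order. For even $m$ we have $\nabla_{\Omega_m}=1\pm2z^m+\cdots$.

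Let $Z^{(2)}(K)$ be the connected two-loop part of the Kontsevich integral, written in terms of diagrams with unordered legs. Let $x_1^ax_2^bx_3^c$ denote the theta graph with $a$, $b$ and $c$ legs on its three edges. This identifies the space of two-loop diagrams with the coinvariants of $\Q[[x_1,x_2,x_3]]/(x_1+x_2+x_3)$ under permutations and $x\mapsto-x$ (see \cite{O}). In particular only even numbers of legs occur, so $Z^{(2)}$ is independent of the orientation of $K$. The part with $2d$ legs is an odd Vassiliev invariant of degree at most $2d+1$.

A $Y$-clasper is \emph{null} if its leaves have linking number zero with the knot. We need the following from Garoufalidis and Rozansky \cite{GR}. The invariant $Z^{(2)}$ is additive, and null surgery preserves $\nabla$. For two null $Y$-claspers on the unknot, the alternating sum of $Z^{(2)}$ over the four surgeries is, up to sign, the sum of the trivalent graphs obtained by pairing the six leaves. Each edge is labeled by the equivariant linking number, in $\Z[t^{\pm1}]$, of the paired leaves, and $t$ stands for the exponential of a leg.

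\subsection{Claspers with two loops}
Call $O_G$ a \emph{two-loop knot} if $G$ is connected with first Betti number at least $2$.

\begin{lemma}\label{lem:twoloop}
If $K$ is a two-loop knot, then $\nabla_K=1$, and $Z^{(2)}(K)$ is an integer combination of series $\exp(m_1x_1+m_2x_2+m_3x_3)$ with $m_i\in\Z$.
\end{lemma}

\begin{proof}
At least two trivalent vertices of $G$ remain trivalent after its hanging trees are pruned. Choose two, and break the edges at them into Hopf pairs of leaves. This replaces $G$ by $Y_1\cup Y_2\cup G'$, where the $Y_i$ are null $Y$-claspers. If either or both $Y_i$ are omitted, every component of the remaining graph has a leaf bounding a disk disjoint from everything else, so the surgery is trivial.

Now do surgery on $G'$ first, which preserves linking numbers. Then $Y_1,Y_2$ become null claspers on the unknot, and the four surgeries give $O,O,O,K$. So $\nabla_K=1$, and $Z^{(2)}(K)$ is an integer combination of thetas and dumbbells labeled by powers of $t$. The label on the separating edge of a dumbbell can be pushed off through a vertex, and IHX then turns the dumbbell into a difference of two such thetas.
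\end{proof}

The next lemma is a variant of the theorem of \cite{CMS} on finite type invariants of $S$-equivalence; we need to allow $2$-torsion in the coefficients. The reduction to wheels goes back to Ng \cite{Ng}.

\begin{lemma}\label{lem:group}
Let $\cG$ be the group of knots modulo $C_{2M+1}$-equivalence and modulo the subgroup generated by two-loop knots. Then $pc=(pc_2,\dots,pc_{2M})\colon\cG\to\Z^M$ is an isomorphism.
\end{lemma}

\begin{proof}
The map is defined by Lemma~\ref{lem:twoloop}, and is onto because every element of $\Sigma$ is a Conway polynomial. Filter $\cG$ by clasper degree $m=2,\dots,2M$. The trefoil generates the graded piece of degree $2$.

Let $m\ge3$. By STU, reordering the legs of a diagram changes it by diagrams with one more loop. By IHX, trees are generated by trees ending in a branch $[[x,x],x]$, where $x$ denotes a leg. Modulo diagrams with loops, such a tree is killed by $2$ (AS) and by $3$ (IHX), so it vanishes. Thus one-loop diagrams generate the graded piece, and the order of their legs is immaterial. By IHX the piece is generated by $\Omega_m$. For odd $m$, flipping the wheel and applying AS shows that it has order at most $2$.

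Hence the subgroup $\mathcal E$ generated by the trefoil and $\Omega_4,\Omega_6,\dots,\Omega_{2M}$ has index at most $2^{M-1}$. On these generators $pc$ is triangular with diagonal $\pm1,\pm2,\dots,\pm2$. So $pc$ is injective on $\mathcal E$, and $pc(\mathcal E)$ has index $2^{M-1}$. The surjection $\cG/\mathcal E\to\Z^M/pc(\mathcal E)$ must then be bijective, and the lemma follows.
\end{proof}

\subsection{The invariants}
Fix $n\geq1$ and put $r=2n-1$. The polynomial $b(m)=\binom{m+n-1}{r}$ is odd and integer-valued. Let
\[
\Phi(m_1,m_2,m_3)=\sum_{\text{cyclic}}b(m_1-m_2)\,b(m_2-m_3).
\]
This is an integer-valued polynomial of degree $2r$, invariant under permutations, negation and simultaneous translation of the variables. Therefore
\[
W\big(p(x_1,x_2,x_3)\big):=2\,\big(p(\partial_1,\partial_2,\partial_3)\Phi\big)(0)
\]
is well defined on two-loop diagrams. Then $u_n:=W\circ Z^{(2)}$ is an odd, additive, rational Vassiliev invariant of degree at most $2r+1=4n-1$. By Taylor's formula, $W(\exp\sum m_ix_i)=2\Phi(m_1,m_2,m_3)$. So $u_n$ is an even integer on two-loop knots, by Lemma~\ref{lem:twoloop}.

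\begin{lemma}\label{lem:wheel}
$u_n(\Omega_{4n-1})$ is an odd integer.
\end{lemma}

\begin{proof}
Put $N=4n-1=2r+1$. By the Poincar\'e--Birkhoff--Witt formula, a wheel with ordered legs is the wheel with unordered legs, plus half the sum over $i<j$ of the diagrams with legs $i$ and $j$ bracketed, plus diagrams with at least three loops. The $(i,j)$ term is $\pm x_1^{d-1}x_2^{2r-d}x_3$ with $d=j-i$. Thus
\[
u_n(\Omega_N)=\sum_{i<j}\pm\,\partial_1^{d-1}\partial_2^{2r-d}\partial_3\Phi .
\]
Derivatives of $\Phi$ of order $2r$ equal the corresponding finite differences, so they are integers. The values $d$ and $N-d$ give the same derivative, and together they occur $N$ times, an odd number. Since $\partial_3\Phi=-(\partial_1+\partial_2)\Phi$, we get modulo $2$
\[
u_n(\Omega_N)\equiv\sum_{d=1}^r\partial_1^{d-1}\partial_2^{2r-d}(\partial_1+\partial_2)\Phi\equiv\partial_2^{2r}\Phi+\partial_1^r\partial_2^r\Phi .
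\]
The top-degree part of $\Phi(m_1,m_2,0)$ is $\big((m_1-m_2)^r(m_2^r-m_1^r)-m_1^rm_2^r\big)/(r!)^2$. The last sum is therefore $-\binom{2r}r+1$, which is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $M=2n$ in Lemma~\ref{lem:group}. Then $u_n$ induces a homomorphism $\cG\to\Q/2\Z$. A knot and its mirror image have the same Conway polynomial, hence the same class in $\cG$. So $u_n\equiv-u_n\pmod{2\Z}$, which says that $u_n$ is integer-valued. Therefore
\[
u_n\equiv\sum_{i=1}^{2n}\delta_i\,pc_{2i}\pmod2\qquad\text{for some }\delta_i\in\{0,1\}.
\]
For odd $i$, some negative amphicheiral knot has Conway polynomial $1-w^i=(1-z^i)(1+z^i)$ \cite{BC}. On it $u_n=0$ and $pc_{2i}=1$, while the other $pc_{2j}$ vanish. Hence $\delta_i=0$. On $\Omega_{4n-1}$ the invariants $pc_2,\dots,pc_{4n-2}$ vanish, so Lemma~\ref{lem:wheel} gives $\delta_{2n}=1$. Now define inductively $v_{4n-1}=u_n-\sum_{i<n}\delta_{2i}v_{4i-1}$.
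\end{proof}

\section{Rotary knots}\label{sec:rotary}

On $S^3=(\mathbb C\times\R)\cup\{\infty\}$ let $\rho(\zeta,x)=(i\zeta,-x)$. It acts freely off the \emph{axis} $(0\times\R)\cup\{\infty\}$. A \emph{rotary knot} is an oriented knot that misses the axis and is preserved, with its orientation, by $\rho$. We quote the following.

\begin{proposition}[Hartley, Conant]\label{prop:known}\leavevmode
\begin{enumerate}
\item If $K$ is positive amphicheiral, then $\nabla_K=\psi^2\prod_i\nabla_{K_i}(w_{m_i})$ with $\psi\in\Sigma$, the $K_i$ rotary and the $m_i$ odd.
\item A rotary knot $K$ has odd linking number $\pm\ell$ with the axis, and $\nabla_K\equiv\eps_\ell[\ell]\,\nabla_{K/\rho^2}^2\pmod4$.
\end{enumerate}
\end{proposition}

Part (2) is \cite[Lemma 4.2 and Theorem 7.2]{C2}. Part (1), with rotary reflections of any order $2^a\ge4$ allowed, is Hartley's decomposition \cite{H}, as given in Steps 1--3 of the proof of \cite[Theorem 7.6]{C2}. Passing to the quotient knot with symmetry of order $4$ removes only a square factor \cite[Theorem 7.7 and Remark 7.10]{C2}.

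\subsection{Seifert forms}

\begin{definition}\label{def:rotary}
For $k,h\ge0$ let
\[
L=\big(\Z[g]/(g^2+1)\big)^k\oplus\big(\Z[g]/(g^4-1)\big)^{2h},
\]
with generators $a_1,\dots,a_k$ and $e_1,f_1,\dots,e_h,f_h$. A $\Z$-basis consists of the $a_r$, $ga_r$, $g^ie_s$ and $g^if_s$. Let $V_{k,h}$ be the bilinear form $V$ on $L$ that satisfies
\[
V(gx,gy)=-V(y,x),\qquad V(a_r,a_r)=V(a_r,a_{r+1})=V(ga_1,a_1)=V(e_s,f_s)=1,
\]
and vanishes on every pair of basis vectors whose value is not forced by these equations. A \emph{rotary form} is a form $V_{k,h}+S$, where $S$ is symmetric and integral, $S(gx,gy)=-S(x,y)$, and for all $r,r'$
\[
S(a_r,a_{r'})\equiv S(a_r,ga_{r'})\equiv0\pmod2,\qquad S(a_r,ga_r)\equiv0\pmod4 .
\]
\end{definition}

We build a $\rho$-invariant surface $F_{k,h}$ with Seifert form $V_{k,h}$. Take small horizontal disks $D_r$, $|r|\le k$, centered on the axis at height $r$ and co-oriented upward. For $1\le r\le k$ join $D_{r-1}$ to $D_r$ by a half-twisted band, as in Seifert's algorithm for a closed braid. Attach to $D_0$ also $h$ pairs of interlaced untwisted bands, each pair in its own small ball. Finally add the images of all bands under the powers of $\rho$.

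Let $a_r$ be the core of the Hopf band between $D_{r-1}$ and $D_r$, so that $\rho^2a_r=-a_r$. Let $e_s,f_s$ be the cores of the $s$-th pair. Since $\rho$ reverses the ambient orientation and exchanges the two sides of the surface, $V(x,y)=\lk(x^+,y)$ satisfies $V(\rho x,\rho y)=-V(y,x)$. With suitable choices of the twists, the orientations of the cores, and $g=\rho^{\pm1}$, it equals $V_{k,h}$. The boundary is a rotary knot with linking number $\ell=2k+1$.

Put $K_\ell:=\partial F_{k,0}$. The quotient $F_{k,0}/\rho^2$ is a chain of disks joined by single bands, so $K_\ell/\rho^2$ is unknotted. By Proposition~\ref{prop:known}(2),
\begin{equation}\label{eq:model}
\nabla_{K_\ell}\equiv\eps_\ell[\ell]\pmod4 .
\end{equation}

Call an embedding of $F_{k,h}$ \emph{admissible} if it commutes with $\rho$ and is the inclusion on the disks $D_r$.

\begin{lemma}\label{lem:surface}
Up to equivariant isotopy and reversal, every rotary knot $K$ bounds the image of an admissible embedding of some $F_{k,h}$.
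\end{lemma}

\begin{proof}
Orient $K$ so that its linking number with the axis is $\ell=2k+1>0$. A normal vector field of $K/\rho$ lifts to an invariant framing of $K$, which is the zero framing because $\rho$ negates linking numbers. Choose a closed $1$-form $\eta$ representing the generator of $H^1(S^3\smallsetminus K;\Z)$. We may take it to be the angular form of this framing near $K$, to be pulled back from a nowhere zero form on the axis near the axis, and to satisfy $\rho^*\eta=-\eta$ in both places. Averaging gives $\rho^*\eta=-\eta$ everywhere.

Then $f(p)=\exp\big(2\pi i\int_0^p\eta\big)$ satisfies $f\circ\rho=\bar f$. Away from $K$ and the axis the action is free, so an equivariant perturbation there makes $1$ a regular value. The component $F$ of $f^{-1}(1)$ bounded by $K$ is an invariant Seifert surface. All intersections of $f^{-1}(1)$ with the axis are positive, so none lies on a closed component. Thus $F$ meets the axis in $\ell$ points, one of which is $0$. After an equivariant isotopy, $F$ meets a neighborhood of the axis in the disks $D_r$.

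The surface $F/\rho$ has one boundary circle, some genus $h$, and branch points $p_0,\dots,p_k$. The monodromy in $\Z/4$ is a generator around $p_0$ and is $2$ around the other $p_r$. Dragging $p_0$ along a loop $\gamma$ changes the monodromy of a loop $\delta$ by $\pm\gamma\cdot\delta$, so the monodromy can be made arbitrary on the handles. Hence some orientation-preserving diffeomorphism $F_{k,h}/\rho\to F/\rho$, the identity near the $p_r$, respects the monodromy. It lifts to an equivariant diffeomorphism that is the identity on $D_0$ and a power of $\rho$ on each other $D_r$. Dragging $p_r$ once around $p_0$ preserves the monodromy and changes that power by an odd amount. So all the powers can be made trivial.
\end{proof}

\begin{lemma}\label{lem:forms}
The Seifert forms of admissible embeddings of $F_{k,h}$ are exactly the rotary forms $V_{k,h}+S$.
\end{lemma}

\begin{proof}
The bands are permuted freely and miss the axis. Any two admissible embeddings are related by equivariant isotopy and the following moves, each performed on a whole orbit and available with either sign:
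\begin{enumerate}
\item[(i)] a full twist in a band;
\item[(ii)] a crossing change of bands away from the axis;
\item[(iii)] passing a band across the axis, where it crosses its image under $\rho^2$.
\end{enumerate}
Indeed, (iii) matches the homotopy classes of the cores in the complement of the axis. General position in the quotient of that complement then matches the cores using (ii), and (i) matches the twisting.

For each band let $\xi\in\operatorname{Hom}(L,\Z)$ count passages along it. Up to sign, these functionals form the dual basis. A single twist adds $\pm\xi\otimes\xi$ to the Seifert form, and a single crossing change adds $\pm(\xi\otimes\xi'+\xi'\otimes\xi)$. Applying $\rho$ reverses the sign of the change. So each move adds a symmetric form $S$ with $S(gx,gy)=-S(x,y)$, supported on the orbit of one pair $\{x,y\}$ of basis vectors.

Moves (i) and (ii) consist of four single changes, and (iii) of two. If $x$ is one of the $g^ie_s$ or $g^if_s$, we obtain $S(x,y)=\pm1$ by using (i) when $y=x$, (iii) when $y=g^2x$, and (ii) otherwise. If $\{x,y\}=\{a_r,ga_r\}$, only (ii) applies, and all four changes contribute equally, giving $\pm4$. For the other pairs from the span of the $a_r$ and $ga_r$, a change and its image under $\rho^2$ contribute equally. There the values are even and $\pm2$ occurs. These forms generate exactly the group of forms $S$ in Definition~\ref{def:rotary}.
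\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Lemmas~\ref{lem:surface} and~\ref{lem:forms}, the Conway polynomials of rotary knots are exactly the $\nabla_V$. Necessity is then Proposition~\ref{prop:known}(1).

Conversely, connected sums of positive amphicheiral knots are positive amphicheiral, and $\psi^2$ is realized by the sum of a knot and its mirror image. It remains to realize $\nabla_J(w_m)$ for $J$ rotary and $m$ odd. In $S^3/\rho^2$, the unknot $K_m/\rho^2$ is a pattern of winding number $m$ in the solid torus complementary to the axis. The map induced by $\rho$ preserves the oriented pattern and the longitude of this solid torus, and reverses its meridian. The symmetry of $J$ acts in the same way on the longitude and meridian of $J$. After an isotopy near the boundary torus the two maps glue, so the satellite is positive amphicheiral. Its Alexander polynomial is $\Delta_J(t^m)=\nabla_J(w_m)$.
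\end{proof}

\subsection{A surgery construction}
For Theorem~\ref{thm:C} we need a family whose polynomials have a closed form. We use Levine's surgery construction \cite{L1} equivariantly, as Davis and Livingston \cite{DL} did for periodic knots. From now on a bar denotes $t\mapsto t^{-1}$.

\begin{proposition}\label{prop:surgery}
For all $A\in\Sigma$ and $B\in\Z[t^{\pm1}]$, some positive amphicheiral knot has Conway polynomial $A^2(A^2-4wB\bar B)$.
\end{proposition}

\begin{proof}
Let $O$ be the unit circle in $\mathbb C\times0$. The universal cover of $S^3\smallsetminus O$ is $\R^3$, with deck transformation $t$. The map $\rho$ lifts to a map $g$ with $g^4=1$ and $gt=t^{-1}g$. Let $G=\langle t,g\rangle$, with orientation character $\omega$.

Let $c$ be a framed knot that misses $O$ and the axis and has $\lk(c,O)=0$. Suppose that its four translates form an unlink in $S^3$ with framings $\pm1$. Surgery on this link gives $S^3$ again, $\rho$ extends, and $O$ becomes a positive amphicheiral knot. Choose a lift $\tilde c$ and put
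\[
\lambda=\sum_{\gamma\in G}\omega(\gamma)\lk(\tilde c,\gamma\tilde c)\,\gamma\in\Z G,
\]
using the framing when $\gamma=1$. The first homology of the complement of the lifted link is free over $\Z G$ on the meridian $\mu$ of $\tilde c$. The meridian of $\gamma\tilde c$ is $\omega(\gamma)\gamma\mu$, so the framed longitude of $\tilde c$ is $\lambda\mu$. Hence the new knot has Alexander module $\Z G/\Z G\lambda$.

Start with a small unknot $c$, for which $\lambda=1$. Given $\gamma\in G$, push two fingers of the link into a small ball centered on $O$, along paths that bring $\tilde c$ next to $\gamma\tilde c$ in the cover. Tie the two fingers and $O$ into a Borromean tangle, and do the same in the translates of the ball. Since this tangle is Brunnian, the conditions on $c$ persist. In the cover, $\tilde c$ undergoes a crossing change with $\gamma\tilde c$ and an opposite one with $t\gamma\tilde c$, and the overall sign is at our disposal.

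An equivariant crossing change of $\tilde c$ with $\gamma\tilde c$ adds $\pm(\omega(\gamma)\gamma+\gamma^{-1})$ to $\lambda$. Taking $\gamma=t^n$ and $\gamma=t^ng$, we can therefore add
\[
\pm(w_{n+1}-w_n)\qquad\text{and}\qquad\pm(1-t)t^n(g-g^3).
\]
The elements $w_{n+1}-w_n$ span $w\Z[w]$, so we can reach $\lambda=A+(1-t)B(g-g^3)$.

The Alexander polynomial is the determinant of right multiplication by $\lambda$ on $\Z G\cong\Z[t^{\pm1}]^4$. Over $\Q$ this splits along the eigenspaces of the central element $g^2$. Where $g^2=1$ we have $\lambda=A$, with determinant $A^2$. Where $g^2=-1$ we have $\lambda=A+2(1-t)Bg$, with determinant $A^2+4(1-t)(1-t^{-1})B\bar B=A^2-4wB\bar B$.
\end{proof}

\section{Quaternion norms}\label{sec:norms}

\subsection{The two-squares condition}
Let $K$ be positive amphicheiral. Its symmetry reverses both the meridian and the ambient orientation. A lift to the infinite cyclic cover therefore induces a bijection $\phi$ of the Alexander module with
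\begin{equation}\label{eq:anti}
\phi(tx)=t^{-1}\phi(x),\qquad\Bl(\phi x,\phi y)=-\overline{\Bl(x,y)},
\end{equation}
where $\Bl$ is the Blanchfield pairing, which is nonsingular and Hermitian.

For irreducible $p\in\Sigma$ write $F=\Q[w]/(p)$ and $E=\Q[t^{\pm1}]/(p)$. Then $E=F\oplus F\cdot(t-t^{-1})$ and $(t-t^{-1})^2=w(w+4)$. This element is nonzero in $F$, since $p(0)$ and $p(-4)$ are odd.

\begin{lemma}\label{lem:necessary}
The Conway polynomial of a positive amphicheiral knot satisfies \textup{(b)}.
\end{lemma}

\begin{proof}
Let $p$ occur to an odd power. If $E$ is not a field, then $w(w+4)$ is a square in $F$. Otherwise, for some $n$ the rational Alexander module has an odd number of summands $\Q[t^{\pm1}]/(p^n)$. Then $\ker p^n/(\ker p^{n-1}+p\ker p^{n+1})$ is an $E$-space of odd dimension, on which $p^n\Bl$ induces a nondegenerate Hermitian form. Taking determinants in \eqref{eq:anti} gives $c\in E$ with $c\bar c=-1$. Writing $c=\alpha+\beta(t-t^{-1})$, we get $\beta^2w(w+4)=\alpha^2+1$. If $\beta\ne0$ we are done. If $\beta=0$, then $-1$ is a square in $F$, and every element of $F$ is a sum of two squares.
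\end{proof}

Let $\cR=\Sigma^{-1}\Z[w]$ and $\Lambda=\Sigma^{-1}\Z[t^{\pm1}]=\cR\oplus\cR(t-1)$. Let $U=1+w\cR$, the group of fractions of $\Sigma$. Define
\[
\cH=\Lambda\oplus\Lambda j,\qquad j^2=-1,\quad jt=t^{-1}j .
\]
The map $\iota(A+Bj)=\sm AB{-\bar B}{\bar A}$ is a ring homomorphism. Its determinant is the norm
\[
N(A+Bj)=A\bar A+B\bar B=(A+Bj)(\bar A-Bj).
\]
Setting $t=1$ gives a homomorphism $\kappa\mapsto\kappa(1)$ from $\cH$ onto the Gaussian integers $\Z[j]$. An element $\kappa$ is a unit exactly when $\kappa(1)$ is, and then $N(\kappa)\in U$.

\begin{lemma}\label{lem:norm}
If $C\in\Sigma$ satisfies \textup{(b)}, then $C=N(\kappa)$ for some $\kappa\in\cH^\times$.
\end{lemma}

\begin{proof}
Squares are norms, so we may assume that $C=p$ is irreducible, of degree $d$. Write $w(w+4)=\alpha^2+\beta^2$ in $F$ with $\beta\ne0$. Then $c=(\alpha+t-t^{-1})/\beta$ satisfies $c\bar c=-1$. So $j(y):=c\bar y$ is an operator on $E$ with $j^2=-1$ and $jt=t^{-1}j$.

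Put $s=(1-t)^{-1}\in E$. We have $s+\bar s=1$ and $s\bar s=-1/w$, and $1/w$ is integral over $\Z$ because $p(0)=1$. Hence $s$ is integral, and $\Z[s]+c\,\Z[s]$ is a full lattice in $E$, stable under $s$ and $j$. It is free over $\Z[j]$, say on $y_1,\dots,y_d$. Write $sy_a=\sum_bX_{ab}y_b$ with $X_{ab}\in\Z[j]$. Then the matrix $T=I-(1-t)X$ annihilates the column $(y_b)$.

The $2d\times2d$ matrix $\iota(T)$ over $\Z[t^{\pm1}]$ thus gives relations among the generators $y_b,jy_b$ of $E$, so $p$ divides its determinant. Half of its rows are linear in $t$ and half are linear in $t^{-1}$. The determinant therefore involves only $t^{-d},\dots,t^d$, and it equals $1$ at $t=1$. So $\det\iota(T)=p$.

Since $T(1)=I$, Gaussian elimination over $\cH$ has a unit pivot at every stage and brings $T$ to triangular form. The product of the pivots has norm $p$.
\end{proof}

\subsection{Realizing norms}
Let $U^+\subset U$ be the subgroup generated by the Conway polynomials of positive amphicheiral knots. It contains all squares of elements of $U$. For $B\in\Lambda$ put
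\[
\sigma(B)=1+2(1-t)Bj\in\cH^\times .
\]
Clearing the denominator of $B$ and applying Proposition~\ref{prop:surgery} shows that
\begin{equation}\label{eq:sigma}
N(\sigma(B))=1-4wB\bar B\in U^+ .
\end{equation}
Let $\Gamma\subset\cH^\times$ be the normal subgroup of elements whose norm is a square in $U$. It contains $U$, $t$, $j$ and all squares.

\begin{lemma}\label{lem:mod2}
If $\kappa\in\cH^\times$ and $N(\kappa)$ is a square in $\cR/2$, then $\kappa$ is congruent modulo $2\cH$ to an element of $\Gamma$.
\end{lemma}

\begin{proof}
The ring $\cR/2$ is the local ring $\mathbb F_2[w]_{(w)}$. Send $j\mapsto\sm1101$ and $tj\mapsto\sm10w1$, so that $t\mapsto\sm11w{1+w}$. Inspecting the basis $1,j,tj,t$ shows that this identifies $\cH/2$ with the ring of matrices $\sm\alpha\beta{w\gamma}\delta$ over $\cR/2$ with $\alpha\equiv\delta\pmod w$. It takes $A+Bj\mapsto\bar A-Bj$ to the adjugate, and hence $N$ to the determinant.

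Every unit of $\cH/2$ lifts to $\cH^\times$, since a lift can be corrected by an element of $2\Z[j]$. So the image $\Gamma'$ of $\Gamma$ is normal in $(\cH/2)^\times$ and contains all squares and all scalar units. If $\beta$ is a unit, then $\sm1\beta01$ is conjugate to $j$ by $\diag(\beta,1)$. Every other $\beta$ is a sum of two units. Thus $\Gamma'$ contains all $\sm1\beta01$, and in the same way all $\sm10{w\gamma}1$.

Now factor the image of $\kappa$ as $\sm10{w\gamma}1\diag(\alpha,\delta)\sm1\beta01$. By hypothesis $\alpha\delta=\nu^2$ for some $\nu$, so $\diag(\alpha,\delta)=\delta\cdot\diag(\nu/\delta,1)^2\in\Gamma'$.
\end{proof}

\begin{proposition}\label{prop:realize}
If $\kappa\in\cH^\times$ and $N(\kappa)$ is a square in $\cR/4$, then $N(\kappa)\in U^+$.
\end{proposition}

\begin{proof}
By \eqref{eq:sigma}, we are free to multiply $\kappa$ by elements of $\Gamma$ and by elements $\sigma(B)$.

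\emph{Step 1: normalization.} By Lemma~\ref{lem:mod2} we may assume $\kappa\equiv1\pmod2$. Then $\kappa(1)=\pm1$, and after multiplying by an element of $\pm U$,
\[
\kappa=1+b(t-1)+2(1-t)Bj,\qquad b\in2\cR,\quad B\in\Lambda .
\]
Now $N(\kappa)=1+bw-b^2w-4wB\bar B\equiv1+bw\pmod4$. A square that is $1$ modulo $2$ is $1$ modulo $4$, so $b\in4\cR$. Let $-4n$ be the value of $b$ at $w=0$. Since $(t-1)^2=tw$,
\[
\big(1+2n(t-1)\big)^2\big(1+b(t-1)\big)\equiv1+(b+4n)(t-1)\equiv1\pmod{4w\Lambda}.
\]
Multiplying $\kappa$ on the left by this square, we may assume
\[
\kappa=A+2(1-t)Bj,\qquad A\in1+4w\Lambda,\quad B\in\Lambda .
\]

\emph{Step 2: elimination.} For $B'\in\Lambda$,
\[
\kappa\,\sigma(B')=\big(A+4wB\bar B'\big)+2(1-t)(AB'+B)j ,
\]
which has the same shape. Taking for $B'$ the integer $1-B(1)$, we arrange $B(1)=1$. Then $B\bar B\in U$, so $B$ is a unit of $\Lambda$. Multiplying once more, with $\bar B'=(1-A)/(4wB)$, we arrange $A=1$. Now $\kappa$ is itself of the form $\sigma(B)$, and \eqref{eq:sigma} applies.
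\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose $C\psi^2=\nabla_K$ with $K$ positive amphicheiral. Lemma~\ref{lem:necessary} gives (b). Multiply \eqref{eq:conant} by $\prod[m_i]$ and use $\eps_{\ell}=\eps_{m\ell}\eps_m$. This gives $X\psi^2\equiv Y^2\pmod4$, where $X=C\prod_i\eps_{m_i\ell_i}[m_i\ell_i]\,\eps_{m_i}[m_i]$ and $Y=M\prod_i[m_i]$. By unique factorization in $\mathbb F_2[w]$, we have $Y\equiv\psi\nu\pmod2$ for some $\nu$, and so $Y^2\equiv\psi^2\nu^2\pmod4$. As $\psi$ is not a zero divisor modulo $4$, we get $X\equiv\nu^2\pmod4$, which is (a).

Conversely, suppose (a) and (b) hold, and put $C'=C\prod_i\nabla_{K_{\ell_i}}$. By \eqref{eq:model}, $C'$ is a square modulo $4$. It satisfies (b), because each factor does. Lemma~\ref{lem:norm} and Proposition~\ref{prop:realize} give $C'\in U^+$, and hence $C\in U^+$. Thus $C=\nabla_J/\nabla_{J'}$ for some positive amphicheiral knots $J$ and $J'$, and $\nabla_{J\#J'}=C\,\nabla_{J'}^2$.
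\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Leading coefficients}

\begin{corollary}\label{cor:lead}
A nonzero integer is the leading coefficient of the Conway polynomial of an amphicheiral knot if and only if it is not congruent to $2$ modulo $4$.
\end{corollary}

\begin{proof}
In \eqref{eq:split} only $f$ modulo $2$ matters, so we may take $f$ monic. The top nonzero coefficient of $\nabla_K$ modulo $4$ is then odd, which gives necessity. Conversely, take $B=1+bt$ in Proposition~\ref{prop:surgery}, so that $B\bar B=(1+b)^2+bw$. For $A=1$ and $b\ne0$ the leading coefficient is $-4b$. For $A=1+w$ it is $1-4b$, and adding a figure-eight summand changes this to $4b-1$.
\end{proof}

\subsection{An ideal class obstruction}
Coray and Michel \cite{CoM} used the arithmetic of the Alexander polynomial to obstruct amphicheirality, and the following argument is in that tradition.

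\begin{proof}[Proof of Theorem~\ref{thm:E}]
Let $C=1-12w+172w^2$. Condition (a) is clear. We have $F=\Q(\theta)$, where $\theta^2=-34$ and $1/w=6+2\theta$. Also $w(w+4)=w^2D$, where $D=25+8\theta$ has prime norm $2801$. In particular $E=F(\sqrt D)$ is a field. Condition (b) follows from
\[
\alpha^2+\beta^2=100D,\qquad\alpha=14+11\theta,\quad\beta=82+3\theta .
\]
Since $172$ is not a square, $C$ is not of the form $f(z)f(-z)$. So it suffices to rule out a positive amphicheiral knot $K$ with $\nabla_K=C$.

\emph{Step 1: the rings.} The ring $R=\Z[w]/(C)$ contains $1/w=12-172w$ and $1/4=3w-43w^2$. It is therefore the ring of integers $\Z[\theta]$ with $2$ and $3+\theta$ inverted. The ring $R'=\Z[t^{\pm1}]/(C)$ equals $R[\sqrt D]$. Since $2$ is a unit and $D$ generates a prime ideal, $R'$ is a Dedekind domain, and $(\sqrt D)$ is its only ramified prime over $R$. For a fractional ideal $I$ of $R'$, let $\mathrm N(I)$ denote its norm to $R$.

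\emph{Step 2: the ideal of the knot.} The Alexander module of $K$ has no $\Z$-torsion and is rationally $E$, so it is a fractional ideal $I$ of $R'$. The pairing $C\cdot\Bl$ takes values in $R'$ and has the form $\lambda x\bar y$ with $\lambda\in F^\times$. Nonsingularity means $\lambda I\bar I=R'$, so $\mathrm N(I)$ is principal. By \eqref{eq:anti}, $\phi(x)=c\bar x$ with $c\bar c=-1$ and $c\bar I=I$.

\emph{Step 3: a second ideal.} Put $c_0=(\alpha+10\sqrt D)/\beta$ and $I_0=R'+c_0R'$. Then $c_0\bar c_0=-1$ and $c_0\bar I_0=I_0$. Gauss's lemma, applied to $(X+c_0)(X+\bar c_0)$, gives $\mathrm N(I_0)=(1,2\alpha/\beta)=\beta^{-1}(\alpha,\beta)$. The elements $\alpha$ and $\beta$ lie in the prime $\mathfrak p=(5,\theta-1)$, and their norms $4310$ and $7030$ have greatest common divisor $10$. Hence $(\alpha,\beta)=\mathfrak p$ in $R$.

\emph{Step 4: comparison.} By Hilbert's Theorem 90, $c/c_0=y/\bar y$ for some $y\in E^\times$. Then $y^{-1}II_0^{-1}$ is invariant under conjugation, so it is a fractional ideal extended from $R$ times a power of $(\sqrt D)$. Taking norms shows that the class of $\mathfrak p$ is a square in the class group of $R$. In $\Z[\theta]$, therefore, $\mathfrak p$ is the product of a principal ideal, a square, and a power of the prime over $2$. Taking norms to $\Q$, we find that $5$ or $10$ has the form $X^2+34Y^2$ with $X,Y\in\Q$. A $17$-adic unit of this form is a square modulo $17$, but $5$ and $10$ are not. This is a contradiction.
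\end{proof}

\section{Questions}

\begin{question}
Theorem~\ref{thm:D} lists the polynomials that occur, but we have no bound on the size of the forms needed for a given polynomial. Is there an algorithm deciding whether $C\in\Sigma$ itself, rather than some $C\psi^2$, belongs to a positive amphicheiral knot?
\end{question}

\begin{question}
Conant \cite{C1} suggests that, for $n\ge1$, the invariant $pc_{4n+2}$ may also agree modulo $2$ with an integer-valued invariant of degree $4n+1$. Such an invariant cannot be odd, so the construction of \S\ref{sec:vassiliev} does not produce it. Does it exist?
\end{question}

\end{document}
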